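\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\co}{\colon\thinspace}
\newcommand{\inv}{^{-1}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Wu}{Wu}

\theoremstyle{plain}
\newtheorem{intro-theorem}{Theorem}
\newtheorem{intro-corollary}[intro-theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{intro-remark}[intro-theorem]{Remark}

\begin{document}

\title[Entropy and free group automorphisms]{Entropy of homeomorphisms that represent free group automorphisms}
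\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a homeomorphism of a connected sum of $k$ copies of $S^1\times S^2$ is bounded below in terms of the growth rates of the induced automorphism of the free group $F_k$ and of its inverse. On a surface the corresponding bound is attained in every mapping class. We construct automorphisms of $F_k$ for which no homeomorphism attains it. In these examples the bound is attained by a smooth homotopy equivalence, and for the square of the automorphism it is attained by a diffeomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Many theorems about $\Out(F_k)$ were found by asking what remains of a theorem about mapping class groups once the surface is gone. One such model is Thurston's normal form \cite{Th}. Its combinatorial side has a counterpart in the theory of train tracks \cite{BH}. This paper concerns its dynamical side, which says that every mapping class contains a homeomorphism that is no more complicated than the action on the fundamental group requires.

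For a pseudo-Anosov mapping class with expansion factor $\lambda$, three measures of complexity agree. Lengths of conjugacy classes grow at the rate $\lambda$, intersection numbers grow at the rate $\lambda$, and the least topological entropy of a homeomorphism in the class is $\log\lambda$ \cite{FLP}. In a reducible class the least entropy is again attained, and it is determined by the largest expansion factor of a component.

An element $\phi\in\Out(F_k)$ is rarely induced by a homeomorphism of a graph. It is always induced by a homeomorphism of $M_k$, the connected sum of $k$ copies of $S^1\times S^2$, and these homeomorphisms form finitely many isotopy classes \cite{La}. So all three measures make sense for $\phi$. Let $\lambda$ and $\mu$ be the growth rates of $\phi$ and $\phi\inv$, which may differ. Bowen's inequality \cite{Bo}, applied to a homeomorphism $f$ inducing $\phi$ and to its inverse, gives
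\begin{equation}\label{eq:bowen}
h(f)\geq\log\max\{\lambda,\mu\}.
\end{equation}

Behrstock, Bestvina and Clay \cite{BBC} computed the growth of Guirardel's intersection number \cite{Gu} when $\phi$ is fully irreducible. For trees $T,T'$ in Outer space, $i(T,T'\phi^n)$ is comparable to $\max\{\lambda,\mu\}^n$, possibly multiplied by $n$. This number counts the circles in which two sphere systems in $M_k$ meet \cite{Ho}. Thus in their setting the right side of \eqref{eq:bowen} measures the growth of intersection numbers, just as on a surface. It is natural to expect that it is always the entropy of a best representative of $\phi$. We show that it is not.

\begin{intro-theorem}\label{th:main}
For every $k\geq128$ there is $\phi\in\Out(F_k)$ such that $\phi$ and $\phi\inv$ have the same growth rate $\lambda>1$ and:
\begin{itemize}
\item[1.] every homeomorphism $f\co M_k\to M_k$ that induces $\phi$ has $h(f)>\log\lambda$;
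\item[2.] some diffeomorphism that induces $\phi$ is homotopic to a smooth map with entropy $\log\lambda$; and
\item[3.] $\phi^2$ is induced by a diffeomorphism with entropy $2\log\lambda$.
\end{itemize}
\end{intro-theorem}

\begin{intro-remark}
In part 1, $f$ need not be smooth or preserve orientation. By part 2, the excess entropy is not detected by any homotopy invariant lower bound that holds for smooth maps. By part 3, it is not detected by any lower bound that depends only on the automorphism and is homogeneous under taking powers. We detect it by a linking invariant.
\end{intro-remark}

Write $h(\phi)$ for the infimum of $h(f)$ over the homeomorphisms of $M_k$ that induce $\phi$. The analogous infimum for a surface is attained and is homogeneous.

\begin{intro-corollary}\label{co:dichotomy}
For $\phi$ as in Theorem \ref{th:main}, either the infimum $h(\phi)$ is not attained or $h(\phi^2)<2h(\phi)$. The same holds if the infimum is taken over diffeomorphisms.
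\end{intro-corollary}

\begin{proof}
By \eqref{eq:bowen} and part 3, $h(\phi^2)=2\log\lambda$. If $h(\phi)$ is attained, then $h(\phi)>\log\lambda$ by part 1.
\end{proof}

\begin{intro-remark}
We do not decide which alternative holds. In particular, we do not prove that $h(\phi)>\log\lambda$. Also, our automorphisms are reducible, and the theorem makes no claim about fully irreducible ones.
\end{intro-remark}

The search for the simplest map in an isotopy class goes back to Shub and Sullivan \cite{SS}. Farb and Looijenga ask whether an entropy minimizer always exists, and they conjecture that certain classes on a K3 surface have more entropy than homology detects \cite[Question 1.4 and Conjecture 1.3]{FL}. Wang and Wilkinson construct minimizers that attain the homological bound on rational surfaces and on simply connected manifolds of dimension at least six \cite{WW1,WW2}. In dimension three, Kobayashi studied analogs of Thurston's normal form and their entropy \cite{Ko}. Oertel and Carvalho studied representatives of least growth for handlebodies and reducible manifolds \cite{Oe,CO}.

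Our examples are made by attaching surfaces to a free factor $A$ along a collection of curves. The automorphism has order two on $A$, and its square is pseudo-Anosov on each surface. The obvious way to build an efficient homeomorphism is to start from an invariant link representing the curves. Our main step is a weak converse: an efficient homeomorphism yields lifts of the curves that are invariant up to homotopies with disjoint images (Proposition \ref{prop:line}). We then choose curves for which such lifts cannot exist.

The proof uses several known ideas. The semiconjugacy to a product of two trees follows Franks \cite{Fr} and Fathi \cite{Fa}. That least entropy forces structure on a homeomorphism is the theme of a theorem of Handel for surfaces \cite{Ha}. Lemma \ref{lm:bare} is an elementary relative of the dimension estimate for wiggly sets \cite{BJ}. Obstructions to symmetries of spatial graphs are classical \cite{Fl,Ta}, and nonplanarity of a pattern of lines in a free group is studied in \cite{Ot,Ma}.

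In Section \ref{sc:sheets} we describe the surfaces and the semiconjugacy. In Section \ref{sc:leaves} we use the entropy hypothesis to find paths that follow the leaves of the two foliations. These are assembled into invariant lines in Section \ref{sc:lines}. We define $\phi$ and prove parts 2 and 3 of Theorem \ref{th:main} in Section \ref{sc:example}. Part 1 is proved in Section \ref{sc:obstruction}. First we fix some terminology.

\medskip\noindent{\bf Growth and entropy:} The \emph{growth rate} of $\phi\in\Out(F_k)$ is the supremum over $g\in F_k$ of $\limsup\|\phi^n(g)\|^{1/n}$, where $\|\cdot\|$ is cyclically reduced length. Bowen's theorem says that its logarithm is a lower bound for the entropy of any continuous map of $M_k$ inducing $\phi$. For a homeomorphism, $h(f^n)=|n|h(f)$. Smooth means $C^\infty$.

\medskip\noindent{\bf $\R$--trees:} As in \cite{Gu}, a \emph{direction} at a point of an $\R$--tree is a component of the complement of that point, and a \emph{quadrant} in a product of two trees is a product of directions. We give such a product the maximum metric.

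\medskip\noindent{\bf Flat surfaces:} The \emph{singular points} of a flat surface are its cone points and its marked points. A \emph{saddle connection} is a straight segment that joins singular points and has none in its interior. A \emph{separatrix} is a horizontal or vertical ray issuing from a singular point. The \emph{width} and \emph{height} of a piecewise straight path are its total horizontal and vertical variation.

\section{Sheets in a 3--manifold}\label{sc:sheets}

We begin with a pseudo-Anosov homeomorphism that has two fixed points hidden from each other by cone points.

\begin{lemma}\label{lm:surface}
There are a closed translation surface $\bar S$ of genus $4$, two marked points $o,p$ of angle $2\pi$, and an affine homeomorphism $\psi$ that fixes $o$ and $p$ and has derivative $\mathrm{diag}(\lambda,\lambda\inv)$ with $\lambda>1$, such that:
\begin{itemize}
\item[1.] no saddle connection is horizontal or vertical; and
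\item[2.] no saddle connection has both endpoints in $\{o,p\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar S$ be a cyclic triple cover of $\R^2/\Z^2$ that is totally branched over the three points of order two. It has genus $4$. Let $o$ and $p$ be two of the three points over $0$. Some even power of a hyperbolic matrix in $\mathrm{SL}_2(\Z)$ has a lift $\psi$ that fixes $o$ and $p$. Declare the expanding direction horizontal and the contracting direction vertical. Part 1 holds because these directions are irrational. A straight segment from $0$ to another point of $\Z^2$ contains half of a primitive vector, and this point has order two in $\R^2/\Z^2$. This gives part 2.
\end{proof}

By part 1, every horizontal or vertical ray is dense in $\bar S$. We are free to replace $\psi$ by a positive power.

Let $S$ be the compact surface obtained by replacing $o$ and $p$ with boundary circles $\bd_o$ and $\bd_p$. Let $\Sigma$ be the metric completion of the universal cover of $\bar S-\{o,p\}$. It is a CAT(0) space. The added points are the \emph{cusps}; each lies over $o$ or $p$ and has infinite angle. Fix a cusp $v$ over $o$ and a generator $w$ of its stabilizer in $\pi_1S$. There is a lift of $\psi$ to $\Sigma$ that preserves every separatrix at $v$. It determines an automorphism $\psi_*$ of $\pi_1S$ that fixes $w$.

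Put $V=(S\times S^1)\cup(\bd_p\times D^2)$, so that $\pi_1V=\pi_1S$ and $\bd V=\bd_o\times S^1$. If $S'$ is $S$ with $\bd_o$ capped off, then $V$ is the exterior of a circle fiber in $\bd(S'\times D^2)=M_8$. This fiber is unknotted, and a parallel fiber bounds a disk in $V$. Hence $V$ is the connected sum of $M_8$ with a solid torus whose meridian is the fiber.

\begin{definition}\label{def:insert}
Let $N$ be a closed oriented 3--manifold containing an oriented knot of infinite order in $\pi_1N$. To \emph{insert a sheet} along the knot is to replace its tubular neighborhood with $V$, respecting orientations, so that the fiber is a meridian and $w$ is a longitude. The result is diffeomorphic to $N\#M_8$ and has fundamental group $\pi_1N*_{\langle w\rangle}\pi_1S$.
\end{definition}

\begin{convention}\label{con:main}
Until the end of Section \ref{sc:lines}, $M$ is obtained from $N$ by inserting a sheet and has a Riemannian metric. We write $G=\pi_1M$. We are given an automorphism $\Phi$ of $G$ with $\Phi(\pi_1N)=\pi_1N$ and $\Phi|\pi_1S=\psi_*$. Finally, $f$ is a homeomorphism of $M$ with a lift $\tf$ to the universal cover $\tM$ such that $\tf g=\Phi(g)\tf$ for all $g\in G$.
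\end{convention}

In $\tM$, collapse to a point each circle fiber, each component of the preimage of $\bd_p\times D^2$, and each component of the preimage of the knot exterior. We get a $G$--equivariant map
\[\rho\co\tM\to X,\]
where $X$ is a tree of copies of $\Sigma$, glued at the cusps over $o$. We give $X$ the path metric, which is CAT(0), and regard $\Sigma$ as the copy preserved by $\pi_1S$. The stabilizer of $v$ is $\pi_1N$. The map $\rho$ is continuous and coarsely Lipschitz. Its fibers are path connected and straight segments lift, so the preimage of a ball is path connected. The chosen lift of $\psi$ extends to a homeomorphism $\Psi$ of $X$ with $\Psi g=\Phi(g)\Psi$.

The least width of a path between two points is a pseudometric on $X$. Let $T^+$ be the completion of the associated metric space and $x\co X\to T^+$ the projection. Define $y\co X\to T^-$ in the same way using height. The spaces $T^\pm$ are $\R$--trees, and $x$ and $y$ map each geodesic monotonically onto an arc. This is standard for one copy of $\Sigma$ \cite{FLP}, and it follows for a tree of copies. In particular,
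\[d(z,z')\leq d(x(z),x(z'))+d(y(z),y(z')),\]
and we use $(x,y)$ to regard $X$ as a subset of $T^+\times T^-$. It plays the role of Guirardel's core. The map $\Psi$ acts on $T^\pm$ by a homothety of ratio $\lambda^{\pm1}$.

\begin{lemma}\label{lm:shadow}
There are a continuous $G$--equivariant map $\pi=(\pi_+,\pi_-)\co\tM\to T^+\times T^-$ and a constant $C>0$ such that $\pi\tf=\Psi\pi$ and
\[d(\pi_+,x\rho)\leq C,\qquad d(\pi_-,y\rho)\leq C,\qquad d(\rho\tf,\Psi\rho)\leq C.\]
\end{lemma}

\begin{proof}
The functions $d(\rho\tf^{\pm1},\Psi^{\pm1}\rho)$ on $\tM$ are continuous and $G$--invariant, hence bounded. So the distances between consecutive terms of the sequences $\Psi^{-n}x\rho\tf^n$ and $\Psi^ny\rho\tf^{-n}$ are uniformly $O(\lambda^{-n})$. Let $\pi_+$ and $\pi_-$ be the limits.
\end{proof}

\section{Following a leaf}\label{sc:leaves}

The image of $\pi$ is within a bounded distance of $X$, but it may well leave $X$. We show that when $h(f)\leq\log\lambda$ there are nevertheless paths in $\tM$ whose images follow any given leaf closely. The next lemma is the only place where the entropy hypothesis is used directly.

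\begin{lemma}\label{lm:dimension}
If $h(f)\leq\log\lambda$ and $K\subset\tM$ is compact, then $\pi_+(K)$ has upper box dimension at most $1$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$, smaller than the injectivity radius of $M$, with the following property. If two points of $\tM$ are within $\epsilon$, then their $\tf$--images are closer than the injectivity radius and their $\pi_+$--images are within $1$. We can cover $M$ by at most $\lambda^{n(1+o(1))}$ sets whose images under $f^0,\ldots,f^n$ all have diameter at most $\epsilon$. The lifts of these sets have the same property for $\tf$, and each set has boundedly many lifts that meet $K$. Since $\pi_+=\Psi^{-n}\pi_+\tf^n$, the $\pi_+$--image of a lift has diameter at most $\lambda^{-n}$.
\end{proof}

For an arc $J$ in an $\R$--tree $Y$, let $|J|$ be its length and let $\Sh(J)$ be the set of points of $Y$ whose nearest point in $J$ is interior to $J$.

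\begin{lemma}\label{lm:bare}
Let $Y$ be a compact $\R$--tree, not a point, of upper box dimension at most $1$. For every $\eta>0$ there are arbitrarily short arcs $J\subset Y$ such that every point of $\Sh(J)$ is within $\eta|J|$ of $J$.
\end{lemma}

\begin{proof}
Suppose not. Then there is an integer $m\geq1$ such that every short enough arc $J$ has an arc $J'$ of length $|J|/m$ branching off at an interior point. Cut $J$ and $J'$ into pieces of length $|J|/2m$. Discard the piece of $J$, if any, that has the branch point in its interior. At least $2m+1$ pieces remain, and their sets $\Sh(\cdot)$ are disjoint subsets of $\Sh(J)$.

Repeating this $n$ times gives $(2m+1)^n$ arcs of length $|J|(2m)^{-n}$ whose sets $\Sh(\cdot)$ are disjoint. Their midpoints are at least $|J|(2m)^{-n}$ apart. So the upper box dimension of $Y$ is at least $\log(2m+1)/\log(2m)>1$.
\end{proof}

\begin{proposition}\label{prop:leaf}
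Suppose $h(f)\leq\log\lambda$. Let $I\subset\Sigma$ be a compact horizontal or vertical segment with no singular points, and let $\epsilon>0$. There is a path $\gamma$ in $\tM$ such that $\pi\gamma$ stays within $\epsilon$ of $I$ and has its endpoints within $\epsilon$ of the respective endpoints of $I$.
\end{proposition}

\begin{proof}
We assume that $I$ is horizontal. For a vertical segment, use $f\inv$ and exchange the two trees.

There are $L,\theta>0$ such that every nonsingular straight segment in $X$ of width at least $L$ and height at most $\theta$ has a subsegment with a $G$--translate that is pointwise within $\epsilon/2$ of $I$. Indeed, a sequence of such segments with widths tending to infinity and heights tending to zero accumulates in $\bar S$ on a horizontal ray. That ray is dense, so it runs through the image of any thin rectangle around $I$.

Let $2c$ be the length of a shortest saddle connection and put $L_0=4C+2c+2$. Choose $m$, and then $\eta>0$, so that
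\[\lambda^mc\geq L,\qquad\lambda^{-m}(3C+2)\leq\min\{\theta,\epsilon/2\},\qquad\eta\lambda^{m+1}L_0\leq\epsilon/2.\]
Take a path $\gamma_0$ in $\tM$ on which $\pi_+$ is not constant. By Lemmas \ref{lm:dimension} and \ref{lm:bare}, the tree $\pi_+(\gamma_0)$ contains arbitrarily short arcs $J$ with $\Sh(J)$ within $\eta|J|$ of $J$. Choose a very short one, and replace $\gamma_0$ and $J$ by their images under suitable large powers $\tf^n$ and $\Psi^n$. We may then assume that $L_0\leq|J|<\lambda L_0$ and that $\pi_-(\gamma_0)$ has diameter at most $1$.

Let $q,q'$ be points of $\gamma_0$ that $\pi_+$ sends to the endpoints of $J$. The geodesic $[\rho(q),\rho(q')]$ has height at most $2C+1$. The $y$--coordinate of each of its points is within $3C+2$ of every point of $\pi_-(\gamma_0)$. It has a subpath of width at least $L_0-2C$ that $x$ maps into $J$.

This subpath contains a nonsingular straight segment $\sigma$ of width $c$. Otherwise each of its straight pieces has width at most $c$. All but the first and last are saddle connections, so these have height at least $c$. The total width is then at most $2C+1+2c$, which is too small.

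The segment $\Psi^m\sigma$ has width at least $L$ and height at most $\theta$. So it has a subsegment $\sigma'$ such that $g\sigma'$ is pointwise within $\epsilon/2$ of $I$ for some $g\in G$. Since $x(\sigma')\subset\Psi^mJ$, the path $\pi_+\tf^m\gamma_0$ visits both endpoints of $x(\sigma')$. Let $\gamma_1$ be a minimal subpath of $\tf^m\gamma_0$ whose image joins them. The interior of $\gamma_1$ maps into $\Sh(x(\sigma'))$, taken in the tree $\Psi^m\pi_+(\gamma_0)$. Hence $\pi_+\gamma_1$ stays within $\epsilon/2$ of $x(\sigma')$. Also, $\pi_-\gamma_1$ stays within $\epsilon/2$ of every point of $y(\sigma')$. Take $\gamma=g\gamma_1$.
\end{proof}

\section{Invariant lines}\label{sc:lines}

Throughout this section we assume that $h(f)\leq\log\lambda$.

A finite area hyperbolic structure on $\bar S-\{o,p\}$ identifies $\Sigma$ minus its cusps with the hyperbolic plane, and the cusps with the parabolic points of the circle at infinity. The map $\Psi$ extends to this circle. We use three standard facts; see \cite{CB,FLP} for the theory behind them.
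\begin{itemize}
\item[(a)] A horizontal or vertical ray converges to a point of the circle that is not a cusp, and disjoint rays have distinct limits.
\item[(b)] The fixed points of $\Psi$ on the circle, other than $v$, are the endpoints of the separatrices at $v$. The horizontal ones attract and the vertical ones repel.
\item[(c)] If $z\in\Sigma$ tends to a point of the circle that is not a cusp, then $d(v,z)\to\infty$.
\end{itemize}
For (c), note that geodesics from $v$ of bounded length have boundedly many straight pieces. Along a subsequence, either they converge in $\Sigma$ or there is a first cusp at which the outgoing angle is unbounded. In the second case their endpoints converge to that cusp.

\subsection{Preimages of quadrants}\label{ssc:quadrants}

The separatrices at $v$ cut $\Sigma$ into open sectors. Let $Q$ be one of them, bounded by a horizontal separatrix $s^+$ and a vertical separatrix $s^-$. Let $\Omega$ be the open arc of the circle that $Q$ cuts off. Let $\delta^+\subset T^+$ be the direction at $x(v)$ that contains $x(s^+-v)$, and let $\delta^-\subset T^-$ be the direction at $y(v)$ that contains $y(s^--v)$. A point of $\Sigma$ that shares a coordinate with $v$ lies on a separatrix at $v$, so $Q\subset\delta^+\times\delta^-$. The set
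\[R=\pi\inv(\delta^+\times\delta^-)\subset\tM\]
is open and $\tf$--invariant.

\begin{proposition}\label{prop:component}
Some component of $R$ is $\tf$--invariant.
\end{proposition}

\begin{proof}
For $z\in Q$ write $|z|_+=d(x(z),x(v))$ and $|z|_-=d(y(z),y(v))$. Call $z$ \emph{deep} if there is $n\in\Z$ such that both $|\Psi^nz|_+$ and $|\Psi^nz|_-$ exceed $4C$. This holds whenever $|z|_+|z|_->16\lambda C^2$.

For such an $n$, let $D_n\subset X$ be the ball of radius $3C$ about $\Psi^nz$. The set $\tf^{-n}\rho\inv(D_n)$ is connected, and it lies in $R$ by Lemma \ref{lm:shadow}. The admissible $n$ form an interval. The sets for consecutive values meet, because $d(\rho\tf,\Psi\rho)\leq C$. So they all lie in one component of $R$, which we call $R(z)$. The function $R(\cdot)$ is locally constant on the open set of deep points, and $R(\Psi z)=\tf R(z)$.

If $\pi(q)$ is close enough to a deep point $z$, then $\rho\tf^n(q)\in D_n$, and so $q\in R(z)$. Proposition \ref{prop:leaf} now gives:
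\begin{itemize}
\item[$(*)$] If deep points $z,z'$ are joined by a nonsingular horizontal or vertical segment in $Q$, then $R(z)=R(z')$.
\end{itemize}

Next we extend $R(\cdot)$ to the circle. Take a nonsingular vertical leaf that crosses $s^+$. By (a) it has an endpoint in $\Omega$. By (b), given $\xi\in\Omega$, some negative iterate of this leaf separates a neighborhood of $\xi$ from $v$. So $|z|_+$ is bounded away from zero near $\xi$, and similarly so is $|z|_-$. If $\xi$ is not a cusp, then (c) shows that all points of a small half-disk about $\xi$ are deep. The function $R(\cdot)$ is constant there, and we call its value $R(\xi)$.

Let $Z$ be the set of points of $\Omega$ that have no neighborhood on which $R(\xi)$ is constant where it is defined. Then $Z$ is closed in $\Omega$, and it is countable since it consists of cusps. Suppose $Z$ is not empty. By Baire's theorem it has an isolated point $P$. Thus $P$ is a cusp in $Q$, and $R(\xi)$ is constant on an interval on each side of $P$.

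\medskip\noindent{\bf Claim:} Either no horizontal separatrix at $P$ meets $s^-$, or no vertical separatrix at $P$ meets $s^+$.

\medskip
If both kinds of intersection occur, there is a geodesic quadrilateral with opposite vertices $v$ and $P$ and all angles at least $\pi/2$. By the flat quadrilateral theorem \cite[II.2.11]{BrH} it bounds a Euclidean rectangle. The diagonal from $v$ to $P$ is a saddle connection, contrary to part 2 of Lemma \ref{lm:surface}. This proves the claim.

Assume the first alternative; the other is symmetric. Then the horizontal separatrices at $P$ all lie in $Q$. List them in order as $r_j$, $j\in\Z$, and let $\xi_j\in\Omega$ be their endpoints. The rays $r_j$ and $r_{j+1}$ make an angle $\pi$ and contain no singular point other than $P$. So any compact arc of $r_j\cup r_{j+1}$ can be pushed slightly into this angle to give a nonsingular horizontal segment in $Q$. By $(*)$, $R(\xi_j)=R(\xi_{j+1})$.

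The parabolic stabilizer of $P$ shifts the sequence $\xi_j$, so $\xi_j$ tends to $P$ from opposite sides as $j\to\pm\infty$. Hence the constants on the two sides of $P$ agree, contrary to $P\in Z$.

Thus $Z$ is empty and $R(\xi)$ is constant on $\Omega$. Its value is $\tf$--invariant because $R(\Psi\xi)=\tf R(\xi)$.
\end{proof}

\subsection{Joining adjacent quadrants}\label{ssc:joining}

Parametrize $s^+$ by length. Let $M(t)$ be the set of $q\in\tM$ such that $x(s^+(t))$ separates $x\rho(q)$ from $x(v)$.

\begin{lemma}\label{lm:basin}
The sets $M(t)$ have the following properties.
\begin{itemize}
\item[1.] If $t>C$, then $M(t)\subset\pi_+\inv(\delta^+)$.
\item[2.] If $K\subset\pi_+\inv(\delta^+)$ is compact, then $\tf^nK\subset M(t)$ for all large $n$.
\item[3.] For every $t$, we have $\tf^{\pm1}M(t')\subset M(t)$ for all large $t'$.
\item[4.] For every $t$ there are $t'$ and a simply connected set $U$ with $M(t')\subset U\subset M(t)$.
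\end{itemize}
The same statements hold for $s^-$, with $y$, $\pi_-$, $\delta^-$ and $\tf\inv$ in place of $x$, $\pi_+$, $\delta^+$ and $\tf$.
\end{lemma}

\begin{proof}
Parts 1 and 3 follow from Lemma \ref{lm:shadow}. In part 2, the compact set $\pi_+(K)\subset\delta^+$ lies beyond $x(s^+(t_0))$ for some $t_0>0$. So $\pi_+(\tf^nK)$ lies beyond $x(s^+(\lambda^nt_0))$, and $x\rho(\tf^nK)$ is within $C$ of it.

In part 4 we may increase $t$ so that the vertical leaf through $s^+(t)$ is nonsingular. Then $M(t)$ is the preimage under $\rho$ of the half-plane in $\Sigma$ beyond this leaf, together with everything attached at its cusps. By (b) these half-planes shrink to the endpoint of $s^+$ as $t\to\infty$. The cusps over $p$ are dense in the circle, so our half-plane has one on each side of that endpoint. Join these two by an arc in the half-plane. The circle fibers over the arc, together with two meridian disks in lifts of $\bd_p\times D^2$, form a sphere in $\tM$. Let $U$ be the side of this sphere away from $\rho\inv(v)$. It is simply connected by van Kampen's theorem. It lies in $M(t)$ and contains $M(t')$ for large $t'$.
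\end{proof}

We now state the conclusion in a form that does not mention the trees. The $\pi_1S$--invariant lift of $V$ has a boundary cylinder over $v$, and this cylinder separates $\tM$. Let $B$ be the open side that contains the interior of the lift. For $D\geq0$, let $B_D$ be the set of points of $B$ at distance at least $D$ from $\bd B$. Let $B^+$ be the set of $q\in\tM$ such that, for every $D$, we have $\tf^n(q)\in B_D$ for all large $n$. Define $B^-$ in the same way using $\tf\inv$. Finally, put
\[W_D(B)=\{q\in\tM\mid q\text{ lies in at least two of }B_D,\ B^+,\ B^-\}.\]
A path $\ell\co\R\to\tM$ is \emph{$w$--periodic} if $\ell(u+1)=w\ell(u)$ for all $u$. Since $\tf$ commutes with $w$, the path $\tf\ell$ is then $w$--periodic too.

\begin{proposition}\label{prop:line}
Suppose $h(f)\leq\log\lambda$. For every $D$ there is a $w$--periodic path $\ell$ that is homotopic to $\tf\ell$ through $w$--periodic paths in $W_D(B)$.
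\end{proposition}

\begin{proof}
List the separatrices at $v$ in order as $s_i$, $i\in\Z$, so that $ws_i=s_{i+4}$. Let $R_i$ be the set $R$ for the sector between $s_i$ and $s_{i+1}$. We make all choices $w$--equivariantly.

Since $\rho$ is coarsely Lipschitz, for any $D'$ we have $M(t)\subset B_{D'}$ when $t$ is large. By part 2 of Lemma \ref{lm:basin}, $\pi_\pm\inv(\delta^\pm)\subset B^\pm$. It follows that $R_i\subset B^+\cap B^-$. With part 1, it also follows that $M(t)\subset W_D(B)$ for large $t$, for separatrices of either kind. By parts 3 and 4 we can choose, for each $s_i$, simply connected sets $U_i'$ and $U_i$ such that $U_i'$ contains some $M(t)$ for $s_i$ and
\[U_i'\cup\tf U_i'\subset U_i\subset W_D(B).\]

By Proposition \ref{prop:component} there is a path $c_i\co\R\to R_i$ with $c_i(u+1)=\tf c_i(u)$. By part 2 of Lemma \ref{lm:basin}, there is $n$ such that one of the tails $c_i[n-1,\infty)$ and $c_i(-\infty,-n+1]$ lies in $U_i'$ and the other lies in $U_{i+1}'$. Join the arcs $c_{i-1}[-n,n]$ and $c_i[-n,n]$ by a path $\beta_i$ in $U_i'$. Let $\ell$ be the resulting concatenation.

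To homotope $\ell$ to $\tf\ell$, slide each arc $c_i[-n,n]$ along $c_i$ by one unit. The paths $\beta_i$ and $\tf\beta_i$ and the tracks of the two endpoints form a loop in $U_i$. This loop bounds a disk in $U_i$, which completes the homotopy.
\end{proof}

\section{The automorphism}\label{sc:example}

Let $k\geq128$. Let $A=\pi_1M_{k-120}$ have a basis containing $a_1,a_2,a_3,b_1,\ldots,b_5$. Let $\tau$ be the automorphism of $A$ that exchanges $b_1$ and $b_2$ and fixes the rest of the basis. We also write $\tau$ for the transposition of the indices $1$ and $2$.

Choose a link in $M_{k-120}$ whose fifteen components represent the commutators
\[w_{ij}=[a_i,b_j],\qquad1\leq i\leq3,\quad1\leq j\leq5.\]
Insert a sheet $V_{ij}$ along each component. The result is $M=M_k$. Its fundamental group $F_k$ is obtained from $A$ by amalgamating a copy $G_{ij}$ of $\pi_1S$ along each $w_{ij}$.

\begin{definition}\label{def:phi}
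Let $\Phi$ be the automorphism of $F_k$ that equals $\tau$ on $A$ and maps $G_{ij}$ to $G_{i,\tau j}$ by $\psi_*$. Let $\phi\in\Out(F_k)$ be its class.
\end{definition}

\begin{proposition}\label{prop:square}
The class $\phi^2$ is induced by a diffeomorphism with entropy $2\log\lambda$. Both $\phi$ and $\phi\inv$ have growth rate $\lambda$.
\end{proposition}

\begin{proof}
By a theorem of Gerber and Katok, $\psi$ is topologically conjugate to a smooth diffeomorphism of $\bar S$ \cite{GK}. Blow up its two fixed points corresponding to $o$ and $p$, and add collars. Extend over the collars by isotopies to the identity that preserve each level circle. The collars carry no entropy. With the right amount of twisting in the collar at $o$, we get a diffeomorphism of $S$ that is the identity near $\bd S$, induces $\psi_*$, and has entropy $\log\lambda$.

Take its product with the identity of $S^1$ in each $V_{ij}$, and extend by the identity to a diffeomorphism $f_0$ of $M$. Then $h(f_0)=\log\lambda$ and $f_0^2$ induces $\phi^2$. By \eqref{eq:bowen} the growth rates of $\phi^{\pm1}$ are at most $\lambda$. They are at least $\lambda$, because $\phi^{\pm1}$ multiplies translation lengths by $\lambda$ in the tree $T^\pm$ associated with $V_{13}$.
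\end{proof}

\begin{proposition}\label{prop:map}
After $\psi$ is replaced by a sufficiently large power, some diffeomorphism that induces $\phi$ is homotopic to a smooth map with entropy $\log\lambda$.
\end{proposition}

\begin{proof}
Each $V_{ij}$ deformation retracts onto the union of a punctured copy $Z_{ij}$ of $M_8$ and an arc. The manifold $M$ is obtained from $M_{k-120}$ by replacing fifteen small balls with the $Z_{ij}$. Enclose these balls, and the paths joining them to the basepoint, in one larger ball. Realize $\tau$ by an orientation preserving diffeomorphism of $M_{k-120}$ that is the identity on the larger ball, and then permute the small balls inside it. This gives a diffeomorphism $t_0$ of $M$ that maps $Z_{ij}$ to $Z_{i,\tau j}$ by the standard identification. It induces $\tau$ on $A$ and the standard identification $G_{ij}\to G_{i,\tau j}$.

The image of the arc in $V_{ij}$ is homotopic, relative to its endpoints, to the arc in $V_{i,\tau j}$. So $t_0$ is homotopic to a smooth map $t_1$ that sends all of $V_{ij}$ to $V_{i,\tau j}$ by the standard identification. Being smooth, $t_1$ has finite entropy. Choose $n\geq1$ with $n\log\lambda\geq h(t_1)$.

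The map $t_1f_0^n$ sends $\bigcup V_{ij}$ into itself and has entropy $n\log\lambda$ there. An ergodic invariant measure that is not carried by this set gives it measure zero. For such a measure $t_1f_0^n=t_1$ almost everywhere, so its entropy is at most $h(t_1)$. By the variational principle, $h(t_1f_0^n)=n\log\lambda$. Finally, $t_1f_0^n$ is homotopic to the diffeomorphism $t_0f_0^n$, which induces the class of Definition \ref{def:phi} for $\psi^n$.
\end{proof}

We make this replacement from now on. Propositions \ref{prop:map} and \ref{prop:square} give parts 2 and 3 of Theorem \ref{th:main}.

\section{The obstruction}\label{sc:obstruction}

\subsection{The Wu invariant}\label{ssc:wu}

A map of a graph is an \emph{almost embedding} if disjoint closed edges have disjoint images. Let $K=K_{3,3}$ have edges $e_{ij}$, $i,j\in\Z/3$, oriented from the first set of vertices to the second. Put $\varepsilon(i,i\pm1)=\pm1$. The chain
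\[\zeta=\sum_{i\neq i',\,j\neq j'}\varepsilon(i,i')\varepsilon(j,j')\,e_{ij}\times e_{i'j'}\]
is a cycle in $K\times K$, since $\varepsilon$ sums to zero in either variable. For an almost embedding $\alpha\co K\to\R^3$, let $\Wu(\alpha)$ be the degree on $\zeta$ of the map
\[(u,u')\mapsto\frac{\alpha(u)-\alpha(u')}{|\alpha(u)-\alpha(u')|}\in S^2.\]
This is the invariant of Wu and Simon; see \cite{Ta,AKS}. It does not change under a homotopy through almost embeddings. We recall its other properties.

\begin{lemma}\label{lm:wu}
Let $\alpha\co K\to\R^3$ be an almost embedding.
\begin{itemize}
\item[1.] $\Wu(\alpha)$ is odd.
\item[2.] Composing $\alpha$ with a homeomorphism of $\R^3$ multiplies $\Wu(\alpha)$ by the degree of that homeomorphism.
\item[3.] Precomposing $\alpha$ with a transposition of two vertices in the same set changes the sign of $\Wu(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
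We may take $\alpha$ to be piecewise linear and generic. Modulo $2$, the degree counts the crossings between disjoint edges in a generic planar projection. This number is odd for every generic drawing of $K_{3,3}$, by the theorem of van Kampen and Flores. For part 2, the space of pairs of distinct points of $\R^3$ is homotopy equivalent to $S^2$, and a homeomorphism of $\R^3$ acts on its second homology by the degree. Part 3 holds because a transposition sends $\zeta$ to $-\zeta$.
\end{proof}

\subsection{A nonplanar pattern of lines}\label{ssc:pattern}

We can now prove the remaining part of Theorem \ref{th:main}.

\begin{theorem}\label{th:strict}
If a homeomorphism $f$ of $M$ induces the class $\phi$ of Definition \ref{def:phi}, then $h(f)>\log\lambda$.
\end{theorem}

\begin{proof}
Suppose $h(f)\leq\log\lambda$, and let $\tf$ be the lift that corresponds to $\Phi$. Let $E\subset\tM$ be the $A$--invariant lift of the link exterior. We call the components of $\tM-E$ \emph{branches}. They are the translates $gB_{ij}$, for $g\in A/\langle w_{ij}\rangle$, where $B_{ij}$ is the set $B$ for the sheet $V_{ij}$.

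The map $\tf^2$ commutes with $A$. For every branch $B$, define $B^\pm$ and $W_D(B)$ as in Section \ref{ssc:joining}, using $\tf^2$, and write $W(B)=W_0(B)$. A point lies in at most one of the sets $B$, at most one of the sets $B^+$, and at most one of the sets $B^-$. Therefore
\begin{equation}\label{eq:disjoint}
W(B)\cap W(B')=\emptyset\quad\text{for distinct branches }B,B'.
\end{equation}

\medskip\noindent{\bf Claim 1:} There are $w_{ij}$--periodic paths $\ell_{ij}$ such that $\tf\ell_{ij}$ is homotopic to $\ell_{i,\tau j}$ through $w_{i,\tau j}$--periodic paths in $W(B_{i,\tau j})$.

\begin{proof}[Proof of Claim 1]
We use Convention \ref{con:main} for one sheet at a time, taking $N$ to be the manifold with the other fourteen sheets inserted. For $j\geq3$, apply Proposition \ref{prop:line} to $f$. The sets $B_{ij}^\pm$ defined by $\tf$ are contained in those defined by $\tf^2$, so the claim follows.

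For $j=1$, apply the proposition to $f^2$ and $\psi^2$. We get a path $\ell_{i1}$ that is homotopic to $\tf^2\ell_{i1}$ in $W_D(B_{i1})$. Put $\ell_{i2}=\tf\ell_{i1}$. It remains to see that $\tf W_D(B_{i1})\subset W(B_{i2})$ for large $D$.

Fix $q_0\in E$. By the normal form for amalgams, an orbit point $gq_0$ lies in $B_{i1}$ if and only if $\Phi(g)q_0$ lies in $B_{i2}$. Every point outside a branch is within a bounded distance of an orbit point outside that branch. So a point lies far inside a branch exactly when all orbit points in a large ball about it lie in the branch. The map $\tf$ is a quasi-isometry, and $\tf(gq_0)$ is at a constant distance from $\Phi(g)q_0$. Hence for every $D'$ there is $D$ with $\tf((B_{i1})_D)\subset(B_{i2})_{D'}$. This also gives $\tf B_{i1}^\pm\subset B_{i2}^\pm$, and the inclusion follows.
\end{proof}

Define a graph $\Gamma$ as follows. Start with the set $A$, viewed as the vertex set of the Cayley tree of $A$. For every $A$--translate of the axis of each $w_{ij}$, add a separate copy of that axis, which we call a \emph{line}. Join each vertex of a line to the corresponding element of $A$ by an edge, which we call a \emph{rung}. The group $A$ acts freely and cocompactly on $\Gamma$, and $\tau$ acts on $\Gamma$ compatibly.

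Choose an $A$--equivariant map $\iota\co\Gamma\to\tM$ that is given by $\ell_{ij}$ on the line of $w_{ij}$. Here the line is parametrized so that $w_{ij}$ translates by $1$ and the vertex over the identity is at $0$. Claim 1 provides a homotopy from $\tf\iota$ to $\iota\tau$ on the lines. Since $\tM$ is simply connected, it extends to a homotopy $H_t\co\Gamma\to\tM$ with
\[H_0=\tf\iota,\qquad H_1=\iota\tau,\qquad H_t\circ g=\tau(g)\circ H_t\quad\text{for }g\in A.\]
By \eqref{eq:disjoint}, distinct lines have disjoint images under $H_t$.

\medskip\noindent{\bf Claim 2:} There is a map $\kappa\co K_{3,5}\to\Gamma$ that commutes with $\tau$ and is such that every $H_t\kappa$ is an almost embedding. Here $\tau$ acts on $K_{3,5}$ by $e_{ij}\mapsto e_{i,\tau j}$.

\begin{proof}[Proof of Claim 2]
Embed the Cayley tree of a free group $\langle a,b\rangle$ in the plane as the universal cover of the spine of a punctured torus. Each complementary region is bounded by a translate of the axis of $[a,b]$. List the vertices of word length $r$ in cyclic order. Two consecutive ones lie on the boundary of a common region. So $a^r$ is joined to $b^r$ by a chain of segments of translates of the axis, with every change of segment at a vertex of word length $r$.

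Copy this chain into each subgroup $A_{ij}=\langle a_i,b_j\rangle$. It gives a path in $\Gamma$ from $a_i^r$ to $b_j^r$. The path consists of segments of $A_{ij}$--translates of the line of $w_{ij}$, and of rungs at elements of $A_{ij}$ of length $r$. Let $\kappa$ send $e_{ij}$ to this path. Then $\kappa$ commutes with $\tau$.

Suppose $i\neq i'$ and $j\neq j'$. The paths $\kappa(e_{ij})$ and $\kappa(e_{i'j'})$ use different lines, and these have disjoint images under $H_t$. The subgroups $A_{ij}$ and $A_{i'j'}$ have no generator in common, so an element of length $r$ in one has word distance at least $r$ from the other. By cocompactness, $H_t$ sends each edge at a vertex over $g\in A$ to within a uniform distance of $\tau(g)q_0$. Since $A$ acts properly on $\tM$, for large $r$ the image of a rung of either path misses the image of the other path.
\end{proof}

The manifold $\tM$ is the complement of a Cantor set in $S^3$, and $S^3$ is its end compactification. So $\tf$ extends to a homeomorphism of $S^3$. It commutes with $a_1$ and therefore fixes the attracting end of $a_1$. Removing this end, we regard $\tM$ as a subset of $\R^3$ and $\tf$ as a homeomorphism of $\R^3$.

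Put $\alpha=\iota\kappa$. By Claim 2, $\tf\alpha$ is homotopic to $\alpha\tau$ through almost embeddings. Thus for every $\tau$--invariant copy $K$ of $K_{3,3}$ in $K_{3,5}$,
\[\deg(\tf)\,\Wu(\alpha|K)=\Wu(\alpha\tau|K).\]
By Lemma \ref{lm:wu}, $\Wu(\alpha|K)\neq0$. On the copy with $j\in\{3,4,5\}$ the map $\tau$ is the identity, so $\deg(\tf)=1$. On the copy with $j\in\{1,2,3\}$ it is a transposition, so $\deg(\tf)=-1$. This is a contradiction.
\end{proof}

We end with two further consequences of the proof.

\begin{remark}\label{rm:orientation}
The same argument, with $\tau$ replaced by the identity and $\psi$ by $\psi^2$, shows that a homeomorphism inducing $\phi^2$ with entropy $2\log\lambda$ must preserve orientation. The reflection of $M_k$ in a Heegaard surface acts trivially on $F_k$, so $\phi^2$ also has orientation reversing representatives. Whether an isotopy class attains \eqref{eq:bowen} is therefore not determined by its action on the fundamental group.
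\end{remark}

\begin{remark}\label{rm:lipschitz}
A pseudo-Anosov homeomorphism is $\lambda$--bi-Lipschitz in its flat metric. In contrast, no homeomorphism inducing $\phi$ is $\lambda$--bi-Lipschitz for any Riemannian metric on $M_k$. For such a homeomorphism the limits $\pi_\pm$ in Lemma \ref{lm:shadow} would be Lipschitz. The images of a smooth path would then have upper box dimension at most $1$, and this is all that Proposition \ref{prop:leaf} needs from the entropy hypothesis.
\end{remark}

\end{document}
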